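\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathrm P}
\newcommand{\cH}{\mathcal H}\newcommand{\cJ}{\mathcal J}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cU}{\mathcal U}
\newcommand{\bA}{\mathbf A}\newcommand{\bB}{\mathbf B}\newcommand{\bC}{\mathbf C}
\newcommand{\bD}{\mathbf D}\newcommand{\bE}{\mathbf E}\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}\newcommand{\bH}{\mathbf H}\newcommand{\bI}{\mathbf I}
\newcommand{\bJ}{\mathbf J}\newcommand{\bK}{\mathbf K}\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}\newcommand{\bN}{\mathbf N}\newcommand{\bO}{\mathbf O}
\newcommand{\bP}{\mathbf P}\newcommand{\bQ}{\mathbf Q}\newcommand{\bR}{\mathbf R}
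\newcommand{\bS}{\mathbf S}\newcommand{\bU}{\mathbf U}\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}\newcommand{\bX}{\mathbf X}\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bGa}{\boldsymbol\Gamma}\newcommand{\bDe}{\boldsymbol\Delta}
\newcommand{\bPhi}{\boldsymbol\Phi}\newcommand{\bPsi}{\boldsymbol\Psi}
\newcommand{\bTh}{\boldsymbol\Theta}\newcommand{\bSi}{\boldsymbol\Sigma}
\newcommand{\bd}{\boldsymbol\partial}
\newcommand{\en}[1]{|\!|\!| #1 |\!|\!|}
\newcommand{\Mat}{\mathbf{Mat}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\bigx}{\hbox{\large\sf X}}

\title{A robust low-rank integrator of arbitrary order\\ for stiff parabolic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct and analyse fixed-rank basis-update and Galerkin (BUG) integrators of any order, for matrices and for Tucker tensors, whose error bound depends neither on small singular values nor on the stiffness of a parabolic problem. The bound holds in the energy norm and needs no CFL condition. The diffusion operator may have variable coefficients and mixed derivatives and may be quasilinear; it need not be tangential to the low-rank manifold. The low-rank hypothesis concerns the exact solution only, and in the non-stiff case it follows from the usual bound on the normal component of the vector field. Counterexamples show that the original BUG integrator does not converge uniformly in the stiffness, and that parabolicity cannot be replaced by a one-sided Lipschitz condition in our theorem.
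\end{abstract}

\section{Introduction}

Dynamical low-rank approximation \cite{KL} evolves a large matrix or tensor on a manifold of fixed rank by projecting the vector field onto the tangent spaces. The curvature of this manifold is inversely proportional to the smallest nonzero singular value, which is usually tiny. An integrator is called robust if its error bound is not affected by this. The first such method was the projector-splitting integrator \cite{LO,KLW}. Ceruti and Lubich \cite{CL} introduced another one, now called the BUG integrator, and proved the error bound $c_0\delta+c_1\eps+c_2h$ for matrices and Tucker tensors. Here $\delta$ is the initial error, $\eps$ bounds the normal component of the vector field, and $h$ is the step size. Dissipative problems were one of their motivations. Their constants, however, depend on the Lipschitz constant of the vector field, which for a discretized parabolic equation grows like the inverse square of the mesh width.

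Robust bounds of higher order are now available, up to arbitrary order for matrices \cite{KV,CEKL,NR,HKS,ZH,Z} and of order two for tree tensor networks \cite{KS}. They also contain the Lipschitz constant. Stiffness-independent bounds of order one or two are known for splitting and exponential methods \cite{OPW,CV,SG} when the stiff part is a Sylvester operator $\bY\mapsto\bB_1\bY+\bY\bB_2$, whose flow preserves the rank. Hu and Yu \cite{HY}, who describe mesh-independent bounds as an open problem for low-rank methods, recently proved first-order bounds for an energy-constrained backward Euler step-and-truncate method applied to semilinear parabolic and Vlasov--Poisson equations. For general diffusion operators there are existence and stability results \cite{BEKU,KNV}.

Here we remove the dependence on the stiffness from the theorem of Ceruti and Lubich, and we do so at every order. For each $p\ge1$ we give a BUG integrator of fixed rank whose error in the energy norm is $O(\delta+\eps+h^p)$, uniformly in the singular values and the mesh width. The result covers quasilinear parabolic problems without Sylvester structure. Nothing is assumed about the numerical solution, its truncation errors or the normal component of the stiff operator. As in \cite{CL}, the bases are updated in parallel and no substep runs backward in time. A step takes one value of the vector field and solves linear systems only with fixed matrices that act on a single mode.

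The method combines the basis augmentation of \cite{CKL} with a factorized stabilization in the spirit of Douglas and Dupont \cite{DD}. All projections are taken in the inner product defined by the stabilizer, a device known from preconditioned low-rank optimization \cite{BKR}. The proof does not sum local errors. It shows that one step is, up to a factor $1+O(h)$, at least as good as transporting the numerical solution along with the exact one, and it turns this into an energy estimate for the error. Energy arguments of a related kind were used for existence and stability in \cite{BEKU,KNV,CKL}.

There are limits to the result. It does not cover stiff hyperbolic or Schr\"odinger equations. Its low-rank hypothesis requires the significant singular vectors of the solution to move at bounded speed, which the theorems for Sylvester operators do not, so those theorems are not special cases of ours. The constants are not optimized, and we report no numerical experiments.

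Section~\ref{sec:recap} recalls the BUG integrator and its error bound.

Section~\ref{sec:mat} presents the matrix integrator, proves its error bound, and shows that in the non-stiff case our hypotheses on the vector field and the rank follow from those of \cite{CL}.

Section~\ref{sec:ten} does the same for Tucker tensors.

Section~\ref{sec:counter} contains the counterexamples.

As in \cite{CL}, matrices are set in boldface and tensors in italics. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the Euclidean (Frobenius) inner product and norm, and $\|\cdot\|_2$ for the spectral norm. For a symmetric positive definite $\bB$, the matrix norm induced by $(u^\top\bB u)^{1/2}$ is $\|\cdot\|_{\bB}$.

\section{Recap: the matrix BUG integrator}\label{sec:recap}

Let $\bA(t)\in\R^{n_1\times n_2}$ solve
\begin{equation}\label{ode}
\dot\bA(t)=\bF(t,\bA(t)),\qquad \bA(0)=\bA_0,\qquad 0\le t\le T,
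\end{equation}
with continuous $\bF$. Let $\cM_r$ be the manifold of matrices of rank $r$. At $\bY=\bU\bS\bV^\top\in\cM_r$, where $\bU$ and $\bV$ have $r$ orthonormal columns, the tangent projection is
$\PP(\bY)\bZ=\bZ-(\bI-\bU\bU^\top)\bZ(\bI-\bV\bV^\top)$. The dynamical low-rank approximation solves
\begin{equation}\label{dlra}
\dot\bY=\PP(\bY)\bF(t,\bY).
\end{equation}
The integrator of \cite{CL} advances $\bY_0=\bU_0\bS_0\bV_0^\top$ from time $0$ to time $h$ in two stages.
\begin{enumerate}
\item \textbf{K- and L-steps}: Solve $\dot\bK=\bF(t,\bK\bV_0^\top)\bV_0$ with $\bK(0)=\bU_0\bS_0$, and $\dot\bL=\bF(t,\bU_0\bL^\top)^\top\bU_0$ with $\bL(0)=\bV_0\bS_0^\top$. Orthonormalize $\bK(h)$ and $\bL(h)$ to get $\bU_1$ and $\bV_1$.
\item \textbf{S-step}: Solve $\dot\bS=\bU_1^\top\bF(t,\bU_1\bS\bV_1^\top)\bV_1$ with $\bS(0)=\bU_1^\top\bY_0\bV_1$, and put $\bY_1=\bU_1\bS(h)\bV_1^\top$.
\end{enumerate}

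\begin{theorem}[{Robust error bound, \cite[Theorem 4]{CL}}]\label{thm:CL}
Assume that $\bF$ has Lipschitz constant $L$ and is bounded by $B$, that $\|(I-\PP(\bY))\bF(t,\bY)\|\le\eps$ for all $\bY\in\cM_r$ in a neighbourhood of $\bA(t)$, and that $\|\bY_0-\bA_0\|\le\delta$. Then
\[
\|\bY_n-\bA(nh)\|\le c_0\delta+c_1\eps+c_2h\qquad(nh\le T),
\]
with constants that depend only on $L$, $B$ and $T$.
\end{theorem}

The same statement holds for Tucker tensors of order $d$, with constants that also depend on $d$ \cite[Theorem 7]{CL}.

\section{A robust low-rank matrix integrator for stiff problems}\label{sec:mat}

In this section $d=2$. We write $\bY\times_1\bM=\bM\bY$ and $\bY\times_2\bM=\bY\bM^\top$, and we keep the letter $d$ in the formulas so that they can be reused for tensors.

The stiffness is described by symmetric positive semidefinite matrices $\bH_i\in\R^{n_i\times n_i}$ of arbitrary norm, typically multiples of one-dimensional discrete negative Laplacians. Put
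\[
\cH\bY=\sum_{i=1}^d\bY\times_i\bH_i,\qquad |\bY|_H^2=\langle\bY,\cH\bY\rangle .
\]
The stiff part of $-\bF$ only has to be comparable to $\cH$, in the sense of condition 1 of Theorem~\ref{thm:main}.

\subsection{Formulation of the algorithm}\label{sec:alg}

Given the order $p\ge1$ and the step size $h$, define
\begin{equation}\label{J}
\bJ_i=\bI+(2dh\bH_i)^p,\qquad \cJ\bY=\bY\bigx_{i=1}^d\bJ_i,\qquad \langle\bY,\bZ\rangle_J=\langle\bY,\cJ\bZ\rangle .
\end{equation}
The corresponding norm is $\|\cdot\|_J$. Since $x\le1+x^p$ for $x\ge0$, we have $\bJ_i\ge\bI$ and $\bJ_i\ge2dh\bH_i$. Hence
\begin{equation}\label{inv}
\|\cJ^{-1}\bY\|_J\le\|\bY\|\le\|\bY\|_J,\qquad 2h\,|\bY|_H^2\le\|\bY\|_J^2 .
\end{equation}

We fix $k\ge0$ and coefficients $\beta_1,\dots,\beta_k$, depending only on $p$, such that
\begin{equation}\label{beta}
\sum_{j=1}^k|\beta_j|\le\frac16,\qquad
f(1)-f(0)=f'(0)+\sum_{j=1}^k\beta_j\bigl(f(1-j)-f(-j)\bigr)
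\end{equation}
for all polynomials $f$ of degree at most $p$. For $p=1$ take $k=0$. For $p=2$ take $k=7$, $\beta_1=-\beta_7=1/12$, and all other coefficients zero.

Such coefficients exist for every $p$. Indeed, $g(x)=f(x+1)-f(x)$ runs through the polynomials of degree less than $p$, and $\Lambda g=g(0)-f'(0)$ is a well-defined linear functional that vanishes on constants. Let $\ell_0,\dots,\ell_{p-1}$ be the Lagrange polynomials for the nodes $-1-lm$, $l=0,\dots,p-1$. The identity in \eqref{beta} holds with $\beta_{1+lm}=\Lambda\ell_l$ and all other $\beta_j$ zero. Each $\ell_l$ is a fixed polynomial in $(x+1)/m$, so $\Lambda\ell_l=O(1/m)$, and it suffices to take the integer $m$ large.

We describe a step of size $\tau\le h$ from $t_n=n\tau$ to $t_{n+1}$, for $n\ge k$. Except in the starting phase, $\tau=h$. Let $\bY_n=\bU\bS\bV^\top$ with $\bU^\top\bJ_1\bU=\bV^\top\bJ_2\bV=\bI_r$; the matrix $\bS$ may be singular. Put
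\begin{equation}\label{R}
\bR=\tau\bF(t_n,\bY_n)+\sum_{j=1}^k\beta_j(\bY_{n+1-j}-\bY_{n-j}).
\end{equation}
\begin{enumerate}
\item Update the two bases, independently of each other.

\textbf{K-step}: Compute $\bK=\bU\bS+\bJ_1^{-1}\bR\bV$ and a matrix $\widehat\bU$ with at most $2r$ columns and $\widehat\bU^\top\bJ_1\widehat\bU=\bI$ whose range contains the columns of $\bU$ and $\bK$.

\textbf{L-step}: Compute $\bL=\bV\bS^\top+\bJ_2^{-1}\bR^\top\bU$ and a matrix $\widehat\bV$ with at most $2r$ columns and $\widehat\bV^\top\bJ_2\widehat\bV=\bI$ whose range contains the columns of $\bV$ and $\bL$.

\item \textbf{S-step}: Compute
$\widehat\bS=(\widehat\bU^\top\bJ_1\bU)\,\bS\,(\widehat\bV^\top\bJ_2\bV)^\top+\widehat\bU^\top\bR\widehat\bV$.

\item \textbf{Truncation}: Compute a best approximation $\bO_1\bS^+\bO_2^\top$ of $\widehat\bS$ of rank at most $r$, where the $\bO_i$ have $r$ orthonormal columns. Put
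$\bY_{n+1}=(\widehat\bU\bO_1)\,\bS^+(\widehat\bV\bO_2)^\top$.
\end{enumerate}
The matrix $\bR$ is needed only through its products with slim matrices. For $p=1$ and $\bH_i=0$ this is the augmented BUG integrator of \cite{CKL} with Euler substeps and truncation to rank $r$.

\paragraph{Starting phase.} If $k>0$, let $N=\lceil1/h\rceil$ and begin with $\tau=hN^{1-2p}$ and $\bY_1=\dots=\bY_k=\bY_0$. Integrate up to time $kN\tau$ and keep every $N$th value. These are the $k+1$ starting values for the step size $N\tau$. Repeat until the step size is $h$. The matrices $\bJ_i$ in \eqref{J} are the same throughout. This takes at most $(2p-1)kN$ steps, so the total number of steps remains $O(1/h)$.

\begin{remark}
Suppose that $\bH_1=\bH_2$, that $\bF$ maps symmetric matrices to symmetric matrices, and that $\bY_0$ is symmetric with $\bU=\bV$. Then $\bK=\bL$, we can take $\widehat\bU=\widehat\bV$, and $\widehat\bS$ is symmetric. If its eigendecomposition is used for the truncation, all $\bY_n$ are symmetric.
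\end{remark}

\subsection{Robust error bound}

Errors are measured in the energy norm
\[
\en{\bY}^2=\|\bY\|_J^2+|\bY|_H^2 .
\]
As $h\to0$ it decreases to the discrete $H^1$ norm $(\|\bY\|^2+|\bY|_H^2)^{1/2}$. For $\bH_i=0$ it is the Frobenius norm.

\begin{theorem}[Robust error bound for stiff problems]\label{thm:main}
Let $\bA(t)$ solve \eqref{ode}, and assume the following for all $s,t\in[0,T]$.
\begin{enumerate}
\item The problem is parabolic: for all $\bE$,
\[
\bF(t,\bA(t)+\bE)-\bF(t,\bA(t))=-\nabla\psi(t,\bE)+\bG(t,\bE),
\]
where $\psi(t,\cdot)$ is differentiable, $\psi(t,0)=0$, and for some $\mu>0$ and all $\bE,\bE',\bZ$,
\begin{align*}
&\psi(t,\bE)\ge\tfrac\mu2|\bE|_H^2,
&&|\langle\nabla\psi(t,\bE)-\nabla\psi(t,\bE'),\bZ\rangle|\le|\bE-\bE'|_H\,|\bZ|_H,\\
&|\psi(t,\bE)-\psi(s,\bE)|\le L|t-s|\,|\bE|_H^2,
&&\|\bG(t,\bE)\|\le L(\|\bE\|+|\bE|_H).
\end{align*}
\item The exact solution follows a rank-preserving flow up to $\eps$:
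\begin{equation}\label{flow}
\dot\bA(t)=\sum_{i=1}^d\bA(t)\times_i\bM_i(t)+\bGa(t),\qquad\en{\bGa(t)}\le\eps,
\end{equation}
with measurable $\bM_i$ such that $\|\bM_i(t)\|_{\bB}\le\kappa$ for $\bB=\bI$, $\bI+\bH_i$ and $\bI+\bH_i^p$.
\item The exact solution is regular: $\|\bA^{(p+1)}(t)\|\le B$ and $\|(I+\cH)^{pd/2}\dot\bA(t)\|\le B$.
\item The initial value $\bY_0$ has rank at most $r$, and $\en{\bY_0-\bA_0}\le\delta$.
\end{enumerate}
Then, for $h\le h_0$ and $nh\le T$, the integrator of Section~\ref{sec:alg} satisfies
\[
\en{\bY_n-\bA(nh)}\le c_0\delta+c_1\eps+c_2Bh^p .
\]
The constants $c_i$ and $h_0>0$ depend only on $\mu$, $L$, $\kappa$, $T$ and $p$. They are independent of the norms of the $\bH_i$, of the dimensions, of the rank, and of the singular values of the exact and numerical solutions.
\end{theorem}

\begin{remark}[On condition 1]
Consider
\[
\partial_tu=\operatorname{div}\bigl(a(t,x)\nabla u\bigr)+f(t,x,u,\nabla u)
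\]
on a periodic tensor grid. Let the symmetric matrix $a$ satisfy $\mu I\le a\le I$ and be Lipschitz in $t$, and let $f$ be Lipschitz in its last two arguments. Discretize with a difference gradient $\nabla_x\bY=(\bY\times_i\bd_i)_{i=1}^d$ and its negative adjoint. Condition~1 then holds, uniformly in the mesh width, with $\bH_i=\bd_i^\top\bd_i$ and $\psi=\frac12\langle\nabla_x\bE,a\nabla_x\bE\rangle$. No separability or smoothness of $a$ in $x$ is needed for this, and other upper bounds of $a$ are handled by scaling $\bH_i$.

For a quasilinear principal part $-\nabla\phi(\bY)$, with $\phi(\bY)=\sum_xw(\nabla_x\bY(x))$ and $\mu I\le\nabla^2w\le I$, take
$\psi=\phi(\bA+\bE)-\phi(\bA)-\langle\nabla\phi(\bA),\bE\rangle$. Then
$\partial_t\psi=\langle\nabla\phi(\bA+\bE)-\nabla\phi(\bA)-\nabla^2\phi(\bA)\bE,\dot\bA\rangle$.
So condition 1 holds if $\nabla^3w$ and the entries of $\nabla_x\dot\bA$ are bounded. Since the error bound is linear in $(\delta,\eps,B)$, all norms in it may be scaled by the usual mesh factor.
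\end{remark}

\begin{remark}[On condition 2]\label{rem:cond2}
Let $\bX=\bU\bS\bV^\top$, with orthonormal $\bU$ and $\bV$, be a curve of rank at most $r$ with $\en{\bA-\bX}+\en{\dot\bA-\dot\bX}=O(\eps)$. Suppose that $\dot\bS=\bN_1\bS+\bS\bN_2^\top$, and that $\bN_1$, $\bN_2$, $(\bI+\bH_1)^{p/2}(\bU,\dot\bU)$ and $(\bI+\bH_2)^{p/2}(\bV,\dot\bV)$ are bounded in the spectral norm. Then condition 2 holds with $\bM_1=(\dot\bU+\bU\bN_1)\bU^\top$, $\bM_2=(\dot\bV+\bV\bN_2)\bV^\top$ and a remainder $O(\eps)$, however small the singular values of $\bS$ are.
\end{remark}

Condition 2 looks different from the hypothesis on the normal component in Theorem~\ref{thm:CL}, but it is a consequence of that hypothesis.

\begin{theorem}[The non-stiff case]\label{thm:nonstiff}
Let $r<\min(n_1,n_2)$. Let the hypotheses of Theorem~\ref{thm:CL} hold with $L,\eps>0$, the neighbourhood being the ball of radius $\rho\in(0,\infty]$. Then conditions 1 and 2 of Theorem~\ref{thm:main} hold with $\bH_i=0$, with $\kappa=2(L+B/\rho)$, and with $\eps$ replaced by $c\sqrt r\,(\delta+\eps)$. The constant $c$ depends only on $L$, $B$, $T$ and $\rho$.
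\end{theorem}

For smooth solutions, Theorem~\ref{thm:main} therefore gives the bound of Theorem~\ref{thm:CL} with $h^p$ in place of $h$, up to the factor $\sqrt r$ and the dependence on $\rho$.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Throughout, $c$ denotes constants that depend only on $\mu,L,\kappa,T,p,d$, and $h_0\le1/(2d)$ is decreased when necessary.

The first lemma is related to the relaxed exactness estimates of \cite{ZH,Z}. It bounds the residual of the step, and what matters here is that its constant tends to $1$ as $\theta\to0$.

\begin{lemma}\label{lem:best}
Let $\bY_{n+1}$ be computed from $\bY_n$ with an arbitrary matrix $\bR$, and put $\overline\bY=\bY_n+\cJ^{-1}\bR$. Let $\bZ=\bPhi_1\bY_n\bPhi_2^\top$, where the $\bPhi_i$ are invertible and $\|\bI-\bPhi_i^{-1}\|_{\bJ_i}\le\theta<1/2$. Then
\[
\|\overline\bY-\bY_{n+1}\|_J\le\frac{1+2\theta}{1-2\theta}\,\|\overline\bY-\bZ\|_J .
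\]
\end{lemma}

\begin{proof}
Replace $\bU,\bV,\bR,\bPhi_i$ by $\bJ_1^{1/2}\bU$, $\bJ_2^{1/2}\bV$, $\cJ^{-1/2}\bR$, $\bJ_i^{1/2}\bPhi_i\bJ_i^{-1/2}$, and transform the new bases likewise. This reduces the claim to the case $\bJ_i=\bI$. Then $\bK=\overline\bY\bV$, $\bL=\overline\bY^\top\bU$ and $\widehat\bS=\widehat\bU^\top\overline\bY\widehat\bV$. By Pythagoras' theorem, $\bY_{n+1}$ is closest to $\overline\bY$ among the matrices $\widehat\bU\bC\widehat\bV^\top$ of rank at most $r$.

Let $\bP,\bP_K,\bQ,\widehat\bQ$ be the orthogonal projections onto the ranges of $\bU,\bK,\bV,\widehat\bV$. The matrix $\bY^\circ=\bP_K\overline\bY\widehat\bQ$ is one of the competitors, so it suffices to prove the bound for $\bY^\circ$. Since $(\bI-\bP_K)\overline\bY\bQ=0$ and $\bP\overline\bY(\bI-\widehat\bQ)=0$, we have $\overline\bY-\bY^\circ=\cN\overline\bY$ with the orthogonal projection
\[
\cN\bX=(\bI-\bP_K)\bX(\widehat\bQ-\bQ)+(\bI-\bP)\bX(\bI-\widehat\bQ).
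\]
Moreover, $\bZ\bPhi_2^{-\top}(\widehat\bQ-\bQ)=0$ and $(\bI-\bP)\bPhi_1^{-1}\bZ=0$. Together with $(\bI-\bP_K)\bY^\circ=0$ and $\bY^\circ(\bI-\widehat\bQ)=0$, this gives
\[
\cN\bZ=(\bI-\bP_K)(\bZ-\bY^\circ)(\bI-\bPhi_2^{-\top})(\widehat\bQ-\bQ)
+(\bI-\bP)(\bI-\bPhi_1^{-1})(\bZ-\bY^\circ)(\bI-\widehat\bQ).
\]
Hence $\|\cN\bZ\|\le2\theta\|\bZ-\bY^\circ\|$, and
\begin{equation}\label{absorb}
\|\overline\bY-\bY^\circ\|\le\|\cN(\overline\bY-\bZ)\|+\|\cN\bZ\|
\le\|\overline\bY-\bZ\|+2\theta\bigl(\|\overline\bY-\bZ\|+\|\overline\bY-\bY^\circ\|\bigr).
\end{equation}
Rearranging proves the lemma.
\end{proof}

Now consider a run with a fixed step size $\tau\le h$ and any starting values $\bY_0,\dots,\bY_k$ of rank at most $r$. With $\bA_n=\bA(t_n)$ and $\bR$ from \eqref{R}, put
\[
\bE_n=\bY_n-\bA_n,\qquad \bD_n=\bE_{n+1}-\bE_n,\qquad \bW_n=\cJ^{-1}\bR-(\bA_{n+1}-\bA_n).
\]
Thus $\bW_n$ is the change that the error would undergo without the rank constraint, and
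\[
\overline\bY-\bY_{n+1}=\bW_n-\bD_n .
\]
In the next three lemmas $n\ge k$ and $t_{n+1}\le T$.

\begin{lemma}\label{lem:compare}
There is a matrix $\bX_n$ such that
\[
\|\bW_n-\bD_n\|_J\le(1+c\tau)\|\bW_n-\bX_n\|_J,\qquad
\en{\bX_n}\le c\tau\bigl(\eps+\en{\bE_n}+\en{\bE_{n+1}}\bigr).
\]
\end{lemma}

\begin{proof}
The matrix $\bJ_i$ is a convex combination of $\bI$ and $\bI+\bH_i^p$, so $\|\bM_i\|_{\bJ_i}\le\kappa$. Also $|\bY\times_i\bM_i|_H^2\le\kappa^2(\|\bY\|^2+|\bY|_H^2)$. Therefore $\en{\bY\times_i\bM_i}\le\sqrt2\,\kappa\en{\bY}$. Let $\bPhi_i(t,s)$ be the evolution matrix of $\dot u=\bM_i(t)u$, and put $\Phi(t,s)\bY=\bY\bigx_{i=1}^d\bPhi_i(t,s)$. This is the evolution operator of $\dot\bY=\sum_i\bY\times_i\bM_i$. For $|t-s|\le\tau$, in either order, it follows that
\begin{equation}\label{Phi}
\|\bPhi_i(t,s)-\bI\|_{\bJ_i}\le c\tau,\qquad \en{\Phi(t,s)\bY-\bY}\le c\tau\en{\bY}.
\end{equation}
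With $\Phi=\Phi(t_{n+1},t_n)$, variation of constants in \eqref{flow} gives
\begin{equation}\label{voc}
\bA_{n+1}=\Phi\bA_n+\boldsymbol\Xi,\qquad \boldsymbol\Xi=\int_{t_n}^{t_{n+1}}\Phi(t_{n+1},s)\bGa(s)\,ds,
\end{equation}
and $\en{\boldsymbol\Xi}\le c\tau\eps$. For $\bZ=\Phi\bY_n$ we have $\overline\bY-\bZ=\bW_n-\bX_n$ with $\bX_n=(\Phi-I)\bE_n-\boldsymbol\Xi$. Both claims now follow from \eqref{Phi} and Lemma~\ref{lem:best} with $\theta=c\tau$. (The term $\en{\bE_{n+1}}$ will be needed only for tensors.)
\end{proof}

\begin{lemma}[Consistency]\label{lem:cons}
We have
\begin{equation}\label{smooth}
\|(I-\cJ^{-1})\dot\bA(t)\|_J\le cBh^p,\qquad\en{\dot\bA(t)}\le cB .
\end{equation}
Furthermore, $\bW_n=-\tau\cJ^{-1}\nabla\psi(t_n,\bE_n)+\bDe_n$ with
\[
\|\bDe_n\|_J\le\sum_{j=1}^k|\beta_j|\,\|\bD_{n-j}\|_J+c\tau\bigl(\en{\bE_n}+Bh^p\bigr).
\]
\end{lemma}

\begin{proof}
The operators $\cH$ and $\cJ$ have a common orthonormal eigenbasis. Let $\lambda$ and $\nu$ be corresponding eigenvalues, and put $s=(2dh\lambda)^p$. Then $1\le\nu\le(1+s)^d$. Treating $s\le1$ and $s>1$ separately, we find
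\[
\frac{\nu-1}{\sqrt\nu}\le2^d(s+s^{d/2})\le ch^p(1+\lambda)^{pd/2},\qquad \nu+\lambda\le c(1+\lambda)^{pd}.
\]
With condition 3 this proves \eqref{smooth}.

By \eqref{beta} and Taylor's theorem, the defect
\[
\bC_n=\tau\dot\bA(t_n)+\sum_{j=1}^k\beta_j(\bA_{n+1-j}-\bA_{n-j})-(\bA_{n+1}-\bA_n)
\]
satisfies $\|\bC_n\|\le cB\tau^{p+1}$. Inserting condition 1 into \eqref{R} gives
\[
\bDe_n=\cJ^{-1}\Bigl(\sum_{j=1}^k\beta_j\bD_{n-j}+\tau\bG(t_n,\bE_n)+\bC_n\Bigr)-(I-\cJ^{-1})(\bA_{n+1}-\bA_n).
\]
The bound follows from \eqref{inv} and \eqref{smooth}.
\end{proof}

\begin{lemma}[Energy estimate]\label{lem:energy}
With $a_n=\eps+Bh^p+\en{\bE_n}$,
\[
2\tau\bigl(\psi(t_n,\bE_{n+1})-\psi(t_n,\bE_n)\bigr)+\frac15\|\bD_n\|_J^2
\le\frac56\sum_{j=1}^k|\beta_j|\,\|\bD_{n-j}\|_J^2+c\tau^2a_n^2 .
\]
\end{lemma}

\begin{proof}
Write $a=a_n$, $x=\|\bD_n\|_J$ and $y=\|\bDe_n\|_J$. By \eqref{inv} and $\tau\le h$ we have $\en{\bE_{n+1}}\le a+c\tau^{-1/2}x$, so
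\[
\en{\bX_n}\le c(\tau a+\tau^{1/2}x).
\]
The function $\psi(t,\cdot)$ is minimal at $0$. Hence $\nabla\psi(t,0)=0$ and $|\langle\nabla\psi(t_n,\bE_n),\bZ\rangle|\le a|\bZ|_H$. By Lemma~\ref{lem:cons}, $|\langle\bW_n,\bZ\rangle_J|\le\tau a|\bZ|_H+y\|\bZ\|_J$ for all $\bZ$. Taking $\bZ=\bX_n$, and then $\bZ=\bW_n$ together with \eqref{inv}, we get
\[
|\langle\bW_n,\bX_n\rangle_J|\le(\tau a+y)\en{\bX_n},\qquad\|\bW_n\|_J\le\tau^{1/2}a+y .
\]
Now square the first inequality of Lemma~\ref{lem:compare} and subtract $\|\bW_n\|_J^2$. For small $h_0$, Young's inequality gives
\begin{align*}
x^2-2\langle\bW_n,\bD_n\rangle_J
&\le2|\langle\bW_n,\bX_n\rangle_J|+c\|\bX_n\|_J^2+c\tau\|\bW_n\|_J^2\\
&\le c(\tau a+y)(\tau a+\tau^{1/2}x)+c(\tau^2a^2+\tau x^2+\tau y^2)\\
&\le\tfrac1{20}(x^2+y^2)+c\tau^2a^2 .
\end{align*}
On the other hand, the Lipschitz bound on $\nabla\psi$ yields
\[
\psi(t_n,\bE_{n+1})-\psi(t_n,\bE_n)\le\langle\nabla\psi(t_n,\bE_n),\bD_n\rangle+\tfrac12|\bD_n|_H^2 .
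\]
Since $\tau|\bD_n|_H^2\le\frac12x^2$ by \eqref{inv}, and $2xy\le\frac14x^2+4y^2$, it follows that
\begin{align*}
x^2-2\langle\bW_n,\bD_n\rangle_J
&\ge x^2+2\tau\langle\nabla\psi(t_n,\bE_n),\bD_n\rangle-2xy\\
&\ge2\tau\bigl(\psi(t_n,\bE_{n+1})-\psi(t_n,\bE_n)\bigr)+\tfrac14x^2-4y^2 .
\end{align*}
So the left-hand side in the lemma is at most $\frac{81}{20}y^2+c\tau^2a^2$. By Lemma~\ref{lem:cons} this is at most $5\bigl(\sum_j|\beta_j|\,\|\bD_{n-j}\|_J\bigr)^2+c\tau^2a^2$. The Cauchy--Schwarz inequality and $\sum_j|\beta_j|\le\frac16$ finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a run with step size $\tau\le h$, put
\[
\mathcal E_n^2=\max_{j\le n}\en{\bE_j}^2+\frac1\tau\sum_{j<n}\|\bD_j\|_J^2 .
\]
Divide the inequality of Lemma~\ref{lem:energy} by $\tau$ and sum it over the steps $k,\dots,n-1$. We use
$\psi(t_{j+1},\bE_{j+1})\le\psi(t_j,\bE_{j+1})+L\tau|\bE_{j+1}|_H^2$, the bounds $\mu|\bE|_H^2\le2\psi(t,\bE)\le|\bE|_H^2$, and $\frac15-\frac5{36}\ge\frac1{20}$. The result is
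\[
\mu|\bE_n|_H^2+\frac1{20\tau}\sum_{j=k}^{n-1}\|\bD_j\|_J^2
\le c\,\mathcal E_k^2+c(\eps+Bh^p)^2+c\tau\sum_{j=k}^n\mathcal E_j^2 .
\]
Also $\|\bE_n\|_J^2\le2\|\bE_k\|_J^2+2T\tau^{-1}\sum_{j=k}^{n-1}\|\bD_j\|_J^2$. The right-hand side of the last display is nondecreasing in $n$, so with larger constants it bounds $\mathcal E_n^2$. For small $h_0$, the discrete Gronwall inequality gives
\begin{equation}\label{stab}
\mathcal E_n\le c\,(\mathcal E_k+\eps+Bh^p)\qquad(n\ge k,\ t_n\le T).
\end{equation}
For $k=0$ this is the theorem.

For $k>0$ we follow the starting phase. In its first run $\tau\le h^{2p}$ and $\bD_j=\bA_j-\bA_{j+1}$ for $j<k$. By \eqref{smooth}, $\mathcal E_k\le\delta+cB\tau^{1/2}\le\delta+cBh^p$. For any block of $N$ consecutive steps,
\[
\frac1{N\tau}\Bigl\|\sum_j\bD_j\Bigr\|_J^2\le\frac1\tau\sum_j\|\bD_j\|_J^2 .
\]
Hence $\mathcal E_k$ of each later run is at most $\mathcal E_{kN}$ of the run before it. There are $2p$ runs, including the final one with $\tau=h$, and applying \eqref{stab} to each proves the theorem.
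\end{proof}

\begin{remark}[Boundary conditions]
For Dirichlet problems, a bound on high powers of $\cH$ applied to $\dot\bA$ implies compatibility conditions at the boundary. These can be avoided. The formula for $\bJ_i$ and that bound entered the proof only through $\bJ_i\ge\bI$, $\bJ_i\ge2dh\bH_i$, $\|\bM_i\|_{\bJ_i}\le\kappa$ and \eqref{smooth}. Any symmetric matrices $\bJ_i$ with these properties will do.

On a uniform grid of $[0,1]$, let $\bd^{(q)}$ form those $q$th difference quotients whose stencil lies in the interval. The inequality
\[
\|\bd^{(1)}u\|^2\le C\bigl(\|u\|^{2-1/p}\|\bd^{(2p)}u\|^{1/p}+\|u\|^2\bigr)
\]
holds uniformly in the mesh width \cite{Zhou}. For $\bH_i=\bd^{(1)\top}\bd^{(1)}$, Young's inequality then shows that the banded matrices $\bJ_i=\bI+\gamma h^{2p}\bd^{(2p)\top}\bd^{(2p)}$ satisfy $\bJ_i\ge2dh\bH_i$ for a fixed large $\gamma$ and small $h$. Since $\|(I-\cJ^{-1})\bY\|_J^2\le\langle\bY,(\cJ-I)\bY\rangle$, the bounds \eqref{smooth} now require only bounded mixed difference quotients of $\dot\bA$.
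\end{remark}

\subsection{Proof of Theorem~\ref{thm:nonstiff}}

The proof uses a known decomposition of bilinear forms from the theory of operator spaces; see \cite{PS,ElM}. We include the short argument for real matrices as part (b) below.

\begin{lemma}\label{lem:dec}
Let $r<\min(n_1,n_2)$, $\bX\in\cM_r$ and $\eps_1,\kappa_1>0$. Suppose that $\bB\in\R^{n_1\times n_2}$ satisfies
\begin{equation}\label{tan}
\|(I-\PP(\bY))\bB\|\le\eps_1+\kappa_1\|\bY-\bX\|\qquad\text{for all }\bY\in\cM_r .
\end{equation}
Then $\bB=\bM_1\bX+\bX\bM_2^\top+\bGa$ with $\|\bM_i\|_2\le2\kappa_1$ and $\|\bGa\|\le6\sqrt r\,\eps_1$.
\end{lemma}

\begin{proof}
(a) Let $u,v$ be unit vectors. As $r<\min(n_1,n_2)$, the matrix $(\bI-uu^\top)\bX(\bI-vv^\top)$ is a limit of matrices $\bY\in\cM_r$ with $\bY^\top u=0$ and $\bY v=0$. At such $\bY$ the matrix $uv^\top$ is normal to $\cM_r$. So \eqref{tan} gives $|u^\top\bB v|\le\eps_1+\kappa_1(\|\bX^\top u\|+\|\bX v\|)$.

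Let $\bX=\bU\bSi\bV^\top$ be a reduced SVD. Put $\theta=\eps_1/\kappa_1$, $\bC_1=\bU\bSi\bU^\top+\theta\bI$ and $\bC_2=\bV\bSi\bV^\top+\theta\bI$. By homogeneity,
\begin{equation}\label{bil}
|u^\top\bB v|\le2\kappa_1\bigl(\|\bC_1u\|\,\|v\|+\|u\|\,\|\bC_2v\|\bigr)\qquad\text{for all }u,v .
\end{equation}

(b) We claim that $\bB=\bN_1\bC_2+\bC_1\bN_2$ with $\|\bN_i\|_2\le2\kappa_1$. The matrices of this form are a compact convex set with support function $2\kappa_1(\|\bC_1\bZ\|_*+\|\bZ\bC_2\|_*)$, where $\|\cdot\|_*$ is the nuclear norm. It suffices to bound $\langle\bB,\bZ\rangle$ by this quantity for all $\bZ\ne0$.

The SVDs of $\bC_1\bZ$ and $\bZ\bC_2$ yield factorizations $\bZ=\bP\bQ^\top=\widetilde\bP\widetilde\bQ^\top$ into matrices of full column rank with
\[
\|\bC_1\bP\|\,\|\bQ\|=\|\bC_1\bZ\|_*,\qquad\|\widetilde\bP\|\,\|\bC_2\widetilde\bQ\|=\|\bZ\bC_2\|_* .
\]
Then $\widetilde\bP=\bP\bW$ and $\widetilde\bQ=\bQ\bW^{-\top}$ for an invertible $\bW$. Multiplying each pair of factors from the right by an orthogonal factor of the SVD of $\bW$, we may assume that $\bW$ is diagonal. Apply \eqref{bil} to the columns and use the Cauchy--Schwarz inequality:
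\[
\langle\bB,\bZ\rangle=\sum_jp_j^\top\bB q_j
\le2\kappa_1\sum_j\bigl(\|\bC_1p_j\|\,\|q_j\|+\|\tilde p_j\|\,\|\bC_2\tilde q_j\|\bigr)
\le2\kappa_1\bigl(\|\bC_1\bZ\|_*+\|\bZ\bC_2\|_*\bigr).
\]

(c) The decomposition in the lemma holds with $\bM_1=\bN_1\bV\bU^\top$, $\bM_2^\top=\bV\bU^\top\bN_2$ and $\bGa=\theta(\bN_1+\bN_2)$. Since $\|\bGa\|_2\le4\eps_1$, we have $\|\PP(\bX)\bGa\|^2\le\|\bU^\top\bGa\|^2+\|\bGa\bV\|^2\le32r\eps_1^2$. The normal component of $\bGa$ at $\bX$ equals that of $\bB$ and has norm at most $\eps_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonstiff}]
Condition 1 holds with $\psi=0$. Put $\kappa_1=L+B/\rho$. Treating $\bY$ inside and outside the ball separately, we obtain
\[
\|(I-\PP(\bY))\dot\bA(t)\|\le\eps+\kappa_1\|\bY-\bA(t)\|\qquad\text{for all }\bY\in\cM_r .
\]
Theorem~\ref{thm:CL} with $h\to0$ provides, for each $t$, a matrix $\bX\in\cM_r$ with $\|\bA(t)-\bX\|\le\eta:=c_0\delta+(c_1+1)\eps$. So $\bB=\dot\bA(t)$ satisfies \eqref{tan} with $\eps_1=\eps+\kappa_1\eta$. Apply Lemma~\ref{lem:dec} and replace $\bX$ by $\bA(t)$, which changes the remainder by at most $4\kappa_1\eta$. This gives \eqref{flow} with $\|\bGa\|\le10\sqrt r\,\eps_1$. The admissible triples $(t,\bM_1,\bM_2)$ form a compact set, so the $\bM_i$ can be chosen measurable.
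\end{proof}

\section{A robust low-rank Tucker tensor integrator for stiff problems}\label{sec:ten}

Let now $A(t)\in\R^{n_1\times\dots\times n_d}$ solve $\dot A=F(t,A)$, with $d\ge2$. We approximate it by Tucker tensors $C\bigx_{i=1}^d\bU_i$ with cores $C\in\R^{r_1\times\dots\times r_d}$, where $r_i\le n_i$ and $r_i\le r_{\neg i}:=\prod_{j\ne i}r_j$. The matricization in mode $i$ is $\Mat_i$. The operators $\cH$ and $\cJ$, the norms, the increment $R$ of \eqref{R} and the starting phase are defined as before.

\subsection{Formulation of the algorithm}\label{sec:alg-ten}

A truncation that is quasi-optimal only up to a fixed factor would not give the constant $1+O(\tau)$ in Lemma~\ref{lem:compare}. We therefore truncate the small core by one sweep modelled on the Tucker projector-splitting integrator \cite{LVW}. Let $Y_n=C\bigx_{i=1}^d\bU_i$ with $\bU_i^\top\bJ_i\bU_i=\bI$.
\begin{enumerate}
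\item Update the bases, independently for $i=1,\dots,d$. With a QR factorization $\Mat_i(C)^\top=\bQ_i\bS_i^\top$, compute
\[
\bK_i=\bU_i\bS_i+\bJ_i^{-1}\,\Mat_i\bigl(R\bigx_{j\ne i}\bU_j^\top\bigr)\,\bQ_i .
\]
Compute $\widehat\bU_i$ with at most $2r_i$ columns and $\widehat\bU_i^\top\bJ_i\widehat\bU_i=\bI$ whose range contains the columns of $\bU_i$ and $\bK_i$.
\item Update the core: $\widetilde C=C\bigx_{i=1}^d(\widehat\bU_i^\top\bJ_i\bU_i)$ and $\widehat C=\widetilde C+R\bigx_{i=1}^d\widehat\bU_i^\top$.
\item Truncate. For $i=1,\dots,d$ in turn, choose $\bV_i$ with $r_i$ orthonormal columns whose range contains the rows of $\Mat_i(\widetilde C)$. Let $\bO_i$ be the orthonormal factor, with $r_i$ columns, in a QR factorization of $\Mat_i(\widehat C)\bV_i$. Overwrite $\widehat C$ by $\widehat C\times_i\bO_i^\top$ and $\widetilde C$ by $\widetilde C\times_i\bO_i^\top$, and put $\bU_i^+=\widehat\bU_i\bO_i$.
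\end{enumerate}
The new approximation is $Y_{n+1}=\widehat C\bigx_{i=1}^d\bU_i^+$.

\subsection{Robust error bound}

The motion of a core tensor is in general not generated by matrices acting on the modes, so we weaken condition 2. A \emph{Tucker space} is a space $\cU=\cU_1\otimes\dots\otimes\cU_d$ with $\cU_i\subset\R^{n_i}$ of dimension $r_i$. Distances are taken in the norm $\en{\cdot}$.

\begin{theorem}[Robust error bound for stiff problems]\label{thm:ten}
Assume conditions 1--4 of Theorem~\ref{thm:main} for tensors, with $Y_0$ of multilinear rank at most $(r_1,\dots,r_d)$, and with the bound on $\Gamma$ in \eqref{flow} relaxed to
\begin{equation}\label{core}
\dist(\Gamma(t),\cU)\le\eps+\kappa\dist(A(t),\cU)\qquad\text{for every Tucker space }\cU .
\end{equation}
Then, for $h\le h_0$ and $nh\le T$, the integrator of Section~\ref{sec:alg-ten} satisfies
\[
\en{Y_n-A(nh)}\le c_0\delta+c_1\eps+c_2Bh^p,
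\]
where $c_i$ and $h_0>0$ depend only on $\mu$, $L$, $\kappa$, $T$, $p$ and $d$.
\end{theorem}

\begin{theorem}[The non-stiff case]\label{thm:nonstiff-ten}
Let $r_i<\min(n_i,r_{\neg i})$ for all $i$, and put $r=\max_ir_i$. Let the hypotheses of Theorem~\ref{thm:CL} hold for the manifold of tensors of multilinear rank $(r_1,\dots,r_d)$, with $L,\eps>0$ and on balls of radius $\rho$. Then conditions 1 and 2 of Theorem~\ref{thm:ten} hold with $\bH_i=0$, with $\kappa=c$, and with $\eps$ replaced by $c\sqrt r\,(\delta+\eps)$. The constant $c$ depends only on $L,B,T,\rho$ and $d$.
\end{theorem}

\begin{remark}
Remark~\ref{rem:cond2} also has a tensor version. Let $X=C\bigx_i\bU_i$ approximate $A$ as there, with the same bounds on the bases, and let $\Mat_i(\dot C)=\Mat_i(C)\bN_i$ with bounded $\|\bN_i\|_2$ for each $i$. With $\bM_i=\dot\bU_i\bU_i^\top$ we have $\Gamma=\dot C\bigx_i\bU_i+O(\eps)$. Given $\cU$, let $\bP_i$ be the projection onto $\cU_i$ that is orthogonal with respect to $\bB_i=\bJ_i+\bH_i$. The norm $\en{Y}$ lies between $\|\bB_i^{1/2}\Mat_i(Y)\|$ and $\|Y\bigx_j\bB_j^{1/2}\|$. Replacing $\bU_i$ by $\bP_i\bU_i$ one mode at a time therefore gives
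\[
\dist(\dot C\bigx_i\bU_i,\cU)\le c\sum_i\|\bB_i^{1/2}(\bI-\bP_i)\bU_i\Mat_i(C)\|\le c\dist(X,\cU),
\]
where $c$ depends on $d$ and the assumed bounds. This yields \eqref{core}.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:ten}}

Let $\cU^+$ be the Tucker space spanned by the new bases $\bU_i^+$.

\begin{lemma}\label{lem:best-ten}
Let $R$ be arbitrary and $\overline Y=Y_n+\cJ^{-1}R$. Let $Z=Y_n\bigx_{i=1}^d\bPhi_i+Z^+$ with $Z^+\in\cU^+$ and $\|\bI-\bPhi_i^{-1}\|_{\bJ_i}\le\theta$. If $\vartheta:=\sqrt{2d}\,((1+\theta)^{d-1}-1)<1$, then
\[
\|\overline Y-Y_{n+1}\|_J\le\frac{1+\vartheta}{1-\vartheta}\,\|\overline Y-Z\|_J .
\]
\end{lemma}

\begin{proof}
As in Lemma~\ref{lem:best} we may assume $\bJ_i=\bI$. Let $\widehat\bP_i$ and $\bP_i$ be the orthogonal projections onto the ranges of $\widehat\bU_i$ and $\bU_i^+$. Then $Y_{n+1}=\overline Y\bigx_i\bP_i$. The operator $I-\bP_1\otimes\dots\otimes\bP_d$ is the sum of the $2d$ mutually orthogonal projections
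\begin{align}
&\widehat\bP_1\otimes\dots\otimes\widehat\bP_{i-1}\otimes(\bI-\widehat\bP_i)\otimes\bI\otimes\dots\otimes\bI,\label{typeA}\\
&\bP_1\otimes\dots\otimes\bP_{i-1}\otimes(\widehat\bP_i-\bP_i)\otimes\widehat\bP_{i+1}\otimes\dots\otimes\widehat\bP_d\label{typeB}
\end{align}
for $i=1,\dots,d$. In the $i$th matricization each of them acts as $\bX\mapsto\bP\bX\bTh$, with orthogonal projections $\bP,\bTh$ and $\bP\bP_i=0$. For each of them there is an orthogonal projection $\bQ\le\bTh$ such that
\begin{equation}\label{PQ}
\bP\,\Mat_i(\overline Y)\,\bQ=0,\qquad\Mat_i(Y_n)(\bTh-\bQ)=0 .
\end{equation}
For \eqref{typeA}, let $\bQ$ project onto the range of $(\bigotimes_{j\ne i}\bU_j)\bQ_i$. Then \eqref{PQ} holds because $\bK_i=\Mat_i(\overline Y)(\bigotimes_{j\ne i}\bU_j)\bQ_i$ and $\Mat_i(Y_n)\bQ=\Mat_i(Y_n)$. For \eqref{typeB}, put $\bW=\bigotimes_{j<i}\bU_j^+\otimes\bigotimes_{j>i}\widehat\bU_j$, so that $\bTh=\bW\bW^\top$. When the sweep reaches mode $i$,
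\[
\Mat_i(\widehat C)=\widehat\bU_i^\top\Mat_i(\overline Y)\bW,\qquad\widehat\bU_i\,\Mat_i(\widetilde C)=\Mat_i(Y_n)\bW .
\]
By the choice of $\bO_i$ and $\bV_i$, \eqref{PQ} holds with $\bQ=\bW\bV_i\bV_i^\top\bW^\top$.

Let $\cN$ be the sum of the $2d$ mutually orthogonal projections $\bX\mapsto\bP\bX(\bTh-\bQ)$. The first identity in \eqref{PQ} gives $\overline Y-Y_{n+1}=\cN\overline Y$. With $\bPsi=\bigotimes_{j\ne i}\bPhi_j$, and since $\bP$ annihilates the matricizations of $Z^+$ and $Y_{n+1}$,
\[
\bP\,\Mat_i(Z)=\bP\,\Mat_i(Z-Y_{n+1})=\bP\bPhi_i\Mat_i(Y_n)\bPsi^\top .
\]
The second identity in \eqref{PQ} now gives
\[
\bP\,\Mat_i(Z)(\bTh-\bQ)=\bP\,\Mat_i(Z-Y_{n+1})(\bI-\bPsi^{-\top})(\bTh-\bQ).
\]
As $\|\bI-\bPsi^{-1}\|_2\le(1+\theta)^{d-1}-1$, we obtain $\|\cN Z\|\le\vartheta\|Z-Y_{n+1}\|$. We conclude as in \eqref{absorb}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ten}]
The format and the bound on $\Gamma$ enter Section~\ref{sec:proof} only through Lemma~\ref{lem:compare}. So it suffices to prove that lemma for tensors. Formulas \eqref{Phi} and \eqref{voc} are unchanged.

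Put $\widetilde A(s)=\Phi(t_{n+1},s)A(s)$, so that $\widetilde A'(s)=\Phi(t_{n+1},s)\Gamma(s)$. The space $\Phi(s,t_{n+1})\,\cU^+$ is a Tucker space. Applying \eqref{core} to it and using \eqref{Phi}, we get
\[
\dist(\widetilde A'(s),\cU^+)\le c\eps+c\dist(\widetilde A(s),\cU^+),\qquad t_n\le s\le t_{n+1}.
\]
The function $\dist(\cdot,\cU^+)$ is a seminorm, and $\dist(\widetilde A(t_{n+1}),\cU^+)\le\en{E_{n+1}}$ because $Y_{n+1}\in\cU^+$. Gronwall's inequality, applied backward from $t_{n+1}$, shows that $\Xi=\widetilde A(t_{n+1})-\widetilde A(t_n)$ satisfies
\[
\en{\Xi-Z^+}\le c\tau\bigl(\eps+\en{E_{n+1}}\bigr)\qquad\text{for some }Z^+\in\cU^+ .
\]
Lemma~\ref{lem:best-ten} with $Z=\Phi Y_n+Z^+$ gives Lemma~\ref{lem:compare} with $X_n=(\Phi-I)E_n+Z^+-\Xi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nonstiff-ten}}

Fix $t$. As in the matrix case, there is a tensor $X=C\bigx_i\bU_i$ on the manifold, with orthonormal bases, such that $\|A-X\|\le\eta\le c(\delta+\eps)$ and
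\[
\|(I-\PP(Y))\dot A\|\le\eps_1+\kappa_1\|Y-X\|
\]
for all $Y$ on the manifold. Here $\kappa_1=L+B/\rho$ and $\eps_1=\eps+\kappa_1\eta$. Put $\bP_j=\bU_j\bU_j^\top$, and let $\approx$ denote equality up to a term of norm at most $c\sqrt r\,\eps_1$.

Fix $i$ and identify the tensors $Y'\bigx_{j\ne i}\bU_j$ with the $n_i\times r_{\neg i}$ matrices $\Mat_i(Y')$. Among the matrices of rank $r_i$, those that correspond to tensors on the manifold are dense. At each of them, the normal space of the matrix manifold is contained in the normal space of the tensor manifold. By continuity, \eqref{tan} therefore holds for the matrices $\Mat_i(\dot A\bigx_{j\ne i}\bU_j^\top)$ and $\bU_i\Mat_i(C)$. Lemma~\ref{lem:dec} gives
\begin{equation}\label{modei}
\Mat_i\bigl(\dot A\bigx_{j\ne i}\bP_j\bigr)\approx\bM_i\Mat_i(X)+\Mat_i(X)\bN_i,\qquad\|\bM_i\|_2,\|\bN_i\|_2\le2\kappa_1 .
\end{equation}
Multiplying by $\bI-\bP_i$, we see that $B_i:=\dot A\times_i(\bI-\bP_i)\bigx_{j\ne i}\bP_j$ satisfies $B_i\approx X\times_i(\bI-\bP_i)\bM_i$.

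A tangent vector at $X$ has no component outside the range of $\bU_j$ in two modes $j$ at once. Hence $\dot A\approx\dot A\bigx_{j\ne i}\bP_j+\sum_{j\ne i}B_j$. With \eqref{modei}, the tensor $\Gamma=\dot A-\sum_jA\times_j\bM_j$ thus satisfies
\[
\Mat_i(\Gamma)\approx\Mat_i(X)\bN_i-\sum_{j\ne i}\Mat_i(X\times_j\bP_j\bM_j)\approx\Mat_i(A)\bN_i',\qquad\|\bN_i'\|_2\le2d\kappa_1 .
\]
If $\boldsymbol\Pi_i$ are the orthogonal projections onto the factors of a Tucker space $\cU$, then
\[
\dist(\Gamma,\cU)\le\sum_i\|(\bI-\boldsymbol\Pi_i)\Mat_i(\Gamma)\|\le c\sqrt r\,\eps_1+2d^2\kappa_1\dist(A,\cU).
\]
This is \eqref{core}. Measurability follows as before, and condition 1 holds with $\psi=0$.\qed

\section{Counterexamples}\label{sec:counter}

\subsection{The original integrator does not converge uniformly in the stiffness}

A loss of accuracy of the BUG integrator on stiff problems was observed numerically in \cite{CV}. We show that it can fail to converge uniformly even for a linear problem with exactly solved substeps. Some change of the method is therefore necessary for Theorem~\ref{thm:main}.

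Let $e_1,e_2,e_3$ be the standard basis of $\R^3$, $w=e_2+e_3$, and $\lambda,\sigma>0$. For $3\times2$ matrices consider
\begin{equation}\label{ex}
\bF(\bY)=-\lambda e_3e_3^\top\bY+(e_2,\ \sigma\lambda e_3),\qquad\bA(t)=(e_1+te_2,\ \sigma w),
\end{equation}
with $r=2$ and $\bY_0=\bA(0)$. The normal component of $\bF$ vanishes identically. Conditions 1--4 of Theorem~\ref{thm:main} hold for all $p$, $\lambda$ and $\sigma$, with $\bH_1=\lambda e_3e_3^\top$, $\bH_2=0$, $\bM_1=e_2e_1^\top$, $\bM_2=0$, $\mu=\kappa=B=1$ and $L=\eps=\delta=0$.

\begin{theorem}\label{thm:counter}
There is a $T>0$ such that for every $N\ge1$ and $\sigma>0$, the integrator of Section~\ref{sec:recap} with $h=T/N$, applied to \eqref{ex} with $\lambda=2/h$, has
\[
\max_{n\le N}\|\bY_n-\bA(nh)\|>T/30 .
\]
\end{theorem}

\begin{proof}
Suppose that $\bY_n=(y_n,\sigma w)$, and write $e_3^\top y_n=h\xi_n$. The right bases are orthogonal $2\times2$ matrices, so the K-step solves the full equation. Its solution after time $h$ is $(\bar y,\sigma w)$ with
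\[
\bar y=y_n+he_2-h(1-e^{-2})\xi_ne_3 .
\]
Assume $\|\bar y-e_1\|\le2T<1$. The new left basis spans the plane through $\bar y$ and $w$, whose unit normal has the form $\nu=(\nu_1,\nu_2,-\nu_2)$. The number $b=\nu_2^2$ tends to $1/2$ as $\bar y\to e_1$.

Let $\bP=\bI-\nu\nu^\top$. In the S-step the second column remains $\sigma w$. The first column solves $\dot y=\bP(e_2-\lambda e_3e_3^\top y)$ with initial value $\bP y_n$. For $\xi(s)=e_3^\top y(nh+sh)/h$ this gives
\[
\xi'=b-2(1-b)\xi,\qquad\xi(0)=\xi_n-b\bigl(1+(1-e^{-2})\xi_n\bigr),\qquad\xi_{n+1}=\xi(1).
\]
Since $\bP w=w$, we also have
\[
w^\top(y_{n+1}-y_n)=h\int_0^1\bigl(1-2\xi(s)\bigr)\,ds .
\]
For $b=\frac12$ and $|\xi_n|\le\frac14$ the solution is $\xi(s)=\frac12-\gamma e^{-s}$ with $\gamma=1-\frac12(1+e^{-2})\xi_n\in[0.85,1.15]$. Then $0<\xi(1)<0.2$, and the integral equals $2\gamma(1-e^{-1})>1.07$. By continuity in $b$, we can fix $T$ such that $\|\bar y-e_1\|\le2T$ and $|\xi_n|\le\frac14$ imply
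\[
|\xi_{n+1}|\le\tfrac14,\qquad w^\top(y_{n+1}-y_n)\ge1.05\,h .
\]

If all errors were at most $T/30$, then $\|\bar y-e_1\|\le T/30+T$ in every step, because the exact flow is non-expansive. Induction from $\xi_0=0$ would give $w^\top y_N\ge1.05\,T$. The exact value is $T$, so the final error would be at least $0.05\,T/\sqrt2>T/30$. This is a contradiction.
\end{proof}

\subsection{A one-sided Lipschitz condition is not sufficient}

One might hope to replace condition 1 of Theorem~\ref{thm:main} by a one-sided Lipschitz condition. This fails already for the projected equation \eqref{dlra}. For $2\times2$ matrices put
\[
\bP=e_1e_2^\top+e_2e_1^\top,\qquad\bQ=e_2e_2^\top,\qquad\bF(\bY)=\lambda\bigl(\langle\bP,\bY\rangle\bQ-\langle\bQ,\bY\rangle\bP\bigr).
\]
This linear map is skew-adjoint, so its one-sided Lipschitz constant is $0$. The constant solution $\bA=e_1e_1^\top$ satisfies conditions 2 and 3 with $\kappa=\eps=B=0$.

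Let $r=1$, $u=(\cos\varphi,\sin\varphi)^\top$, $v=(-\sin\varphi,\cos\varphi)^\top$ and $\bY=uu^\top$. Then $u^\top\bF(\bY)u=0$ and
\[
v^\top\bF(\bY)u=\lambda(\sin2\varphi\,\sin\varphi\cos\varphi-\sin^2\varphi\,\cos2\varphi)=\lambda\sin^2\varphi .
\]
So $\bY$ solves \eqref{dlra} if $\dot\varphi=\lambda\sin^2\varphi$, that is, if $\cot\varphi(t)=\cot\varphi(0)-\lambda t$. However small $\varphi(0)>0$ is, the error reaches $\sqrt2$ at time $\lambda^{-1}\cot\varphi(0)$. Hence no integrator that converges to \eqref{dlra} as $h\to0$ can satisfy the bound of Theorem~\ref{thm:main} for this family uniformly in $\lambda$.

\end{document}
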